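\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\cf}{\vdash^{*}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\ \text{\scriptsize #3}}

\title{A Two-valued Proof that Super-consistency entails Classical Cut
  Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short and direct proof of a theorem of Allali and Hermant:
cut is admissible in the classical sequent calculus modulo any
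super-consistent rewrite system. The proof uses no translation, no
normalization theorem and no orthogonality.

A sequent without a cut-free proof extends to a semi-valuation. We
observe that the sets of propositions that agree with this
semi-valuation form a pseudo-Heyting algebra. Super-consistency gives a
model in this algebra, and pairing its elements with terms gives an
ordinary two-valued model that refutes the sequent.
\end{abstract}

\section{Introduction}\label{sec:intro}

In deduction modulo, a theory is presented by rewrite rules, and the
inference rules do not distinguish between propositions that these
rules make congruent. Since an atom may be rewritten to a compound
proposition, the formalism can express theories as strong as arithmetic
and simple type theory \cite{DW}.

For the same reason, cut elimination depends on the theory. Take
Crabb\'e's rule $P \to Q \wedge (P \imp \bot)$, discussed in \cite{DW}.
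The sequents $P \vdash$ and $Q \vdash P$ are provable, so a cut yields
$Q \vdash$. This last sequent has no cut-free proof: reading a proof
upwards, one could only add or remove copies of $Q$ on the left.

Dowek \cite{Dow} introduced a semantic criterion that excludes such
rules. A rewrite system is \emph{super-consistent} if it has a model in
every full, ordered and complete pseudo-Heyting algebra. Reducibility
candidates form such an algebra, so the criterion implies normalization
in natural deduction, by a theorem of Dowek and Werner \cite{DW}. Dowek
and Hermant \cite{DH} later obtained cut admissibility for natural
deduction directly, from an algebra of sets of sequents.

The classical sequent calculus has been reached in two ways. Brunel,
Hermant and Houtmann \cite{BHH} use biorthogonality and a variant of the
criterion stated for pre-Boolean algebras. Allali and Hermant \cite{AH}
keep the original criterion. They show that it is stable under an
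$A$-translation, translate classical proofs into intuitionistic ones,
apply the normalization theorem, commutative cuts included, and translate
back.

We prove the theorem of \cite{AH}, with the original criterion, by
constructing a countermodel. No result of these papers is needed. The
plan is that of Sch\"utte \cite{Sch}, adapted to deduction modulo by
Hermant \cite{Her}: extend a sequent with no cut-free proof to a
\emph{semi-valuation}, which declares some propositions true and some
false, and then turn the semi-valuation into a model. The difficulty lies
in the second step, where the undecided atoms must receive values that
respect the rewrite rules.

Our contribution is the remark that super-consistency performs this step
if the algebra is chosen \emph{after} the semi-valuation. As truth values
we take all the ways of deciding the undecided propositions. Two further
ingredients are borrowed. The operations of the algebra are patterned on
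those of \cite{DH}, with sets of propositions in place of sets of
sequents. Pairing a term with a semantic value is the idea behind the
V-complexes of Takahashi \cite{Tak} and Prawitz \cite{Pra}, and it is
also used in \cite{DH}.

After recalling the definitions, we introduce semi-valuations and their
algebras. We then check that these algebras are of the required kind, and
relate a structure valued in one of them to a two-valued structure. Cut
elimination follows by soundness.

\section{Definitions}\label{sec:defs}

\subsection{Pseudo-Heyting Algebra}

\begin{definition}[Full pseudo-Heyting algebra \cite{Dow}]\label{def:pha}
A \emph{full pseudo-Heyting algebra} (pHA) is a set $\B$ with a pre-order
$\leq$, elements $\ttop, \tbot$, binary operations $\tand, \tor, \timp$
and maps $\tfa, \tex : \wp(\B) \to \B$ such that, with respect to $\leq$:
\begin{itemize}
\item $\ttop$ is a greatest element and $\tbot$ is a least element;
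\item $a \tand b$ and $\tfa S$ are greatest lower bounds of $\{a,b\}$ and
  of $S$;
\item $a \tor b$ and $\tex S$ are least upper bounds of $\{a,b\}$ and of
  $S$;
\item $a \leq b \timp c$ if and only if $a \tand b \leq c$.
\end{itemize}
\end{definition}

The pre-order need not be antisymmetric. If $a \leq b$ for all $a$ and
$b$, the conditions hold whatever the operations are. Such algebras are
called \emph{trivial} in \cite{Dow}.

\begin{definition}[Ordered, complete \cite{Dow,AH}]\label{def:ord}
A full pHA is \emph{ordered} by a partial order $\sqsubseteq$ if
$\sqsubseteq$ is contained in $\leq$ and, for $\sqsubseteq$, the element
$\ttop$ is maximal, $\tand, \tor, \tfa, \tex$ are monotone, and $\timp$
is anti-monotone in its first argument and monotone in its second. It is
\emph{complete} if every subset has a greatest lower bound for
$\sqsubseteq$.
\end{definition}

\begin{remark}
For the quantifiers, monotonicity means that $\tex S \sqsubseteq \tex S'$
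when each element of $S$ is below an element of $S'$, and that
$\tfa S \sqsubseteq \tfa S'$ when each element of $S'$ is above an element
of $S$. In particular both are monotone on indexed families. Only the
first comparison of sets is spelled out in \cite{Dow,AH}, but it cannot be
the one intended for $\tfa$. It puts $\{1\}$ below $\{0,1\}$, so it would
rule out the two-element Boolean algebra, and likewise the algebra of
reducibility candidates on which both papers rely.
\end{remark}

\subsection{Rewrite System}

Terms and propositions are those of first-order logic, built with
$\top, \bot, \wedge, \vee, \imp, \forall, \exists$. They may contain free
variables and are taken up to renaming of bound variables. We write
$\sigma A$ for the result of a capture-avoiding substitution $\sigma$, and
$\{t/x\}A$ for a single substitution.

Throughout, $R$ is a confluent system of rules that rewrite atomic
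propositions to propositions, without introducing free variables. This
covers the orthogonal systems of \cite{AH}. Rules that rewrite terms to
terms may be present too, and termination is not assumed. The congruence
generated by $R$ is written $\equiv$. It is stable under substitution.

\begin{lemma}[Non-confusion]\label{lem:nc}
Let $\circ \in \{\wedge,\vee,\imp\}$ and
$\mathsf{Q} \in \{\forall,\exists\}$. If $A \circ B \equiv A' \circ B'$,
then $A \equiv A'$ and $B \equiv B'$. If
$\mathsf{Q}x\,A \equiv \mathsf{Q}x\,A'$, then
$\{t/x\}A \equiv \{t/x\}A'$ for every term $t$.
\end{lemma}
\begin{proof}
By confluence the two sides have a common reduct. A rewriting step in a
compound proposition takes place inside one of its components, so
corresponding components have a common reduct. For the quantifiers, it
remains to substitute $t$. \qed
\end{proof}

\subsection{Interpretation}

\begin{definition}[Structure, model \cite{Dow}]
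Let $\B$ be a full pHA. A \emph{$\B$-valued structure} $\M$ consists of a
non-empty set $M$, a map $\hat f : M^n \to M$ for each $n$-ary function
symbol, and a map $\hat P : M^n \to \B$ for each $n$-ary predicate symbol.

For an assignment $\phi$ of elements of $M$ to the variables, the
denotations $\den{t}_\phi \in M$ and $\den{A}_\phi \in \B$ are defined by
induction. Symbols are interpreted by $\hat f$ and $\hat P$, connectives
by the corresponding operations of $\B$, and
\[
\den{\forall x\,A}_\phi = \tfa\{\den{A}_{\phi[m/x]} \mid m \in M\},
\qquad
\den{\exists x\,A}_\phi = \tex\{\den{A}_{\phi[m/x]} \mid m \in M\},
\]
where $\phi[m/x]$ sends $x$ to $m$ and agrees with $\phi$ elsewhere. The
structure is a \emph{model} of $R$ if $A \equiv B$ implies
$\den{A}_\phi = \den{B}_\phi$ for every $\phi$.
\end{definition}

When $\B$ is the Boolean algebra $\{0,1\}$, this is the usual Tarski
semantics, and we speak of \emph{two-valued} structures and models.

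\subsection{Classical Sequent Calculus Modulo}

The calculus is that of \cite{AH}, shown in Fig.~\ref{fig:lk}. The two
sides of a sequent are finite multisets.

\begin{figure}[t]
\small
\[
\begin{array}{c@{\qquad}c}
\rl{}{A \vdash B}{axiom, $A \equiv B$} &
\rl{\Gamma \vdash A,\Delta \quad \Gamma,B \vdash \Delta}
   {\Gamma \vdash \Delta}{cut, $A \equiv B$} \\[3ex]
\rl{}{C \vdash}{$\bot$-l, $C \equiv \bot$} &
\rl{}{\vdash C}{$\top$-r, $C \equiv \top$} \\[3ex]
\rl{\Gamma,A,B \vdash \Delta}{\Gamma,C \vdash \Delta}
   {$\wedge$-l, $C \equiv A \wedge B$} &
\rl{\Gamma \vdash A,\Delta \quad \Gamma \vdash B,\Delta}
   {\Gamma \vdash C,\Delta}{$\wedge$-r, $C \equiv A \wedge B$} \\[3ex]
\rl{\Gamma,A \vdash \Delta \quad \Gamma,B \vdash \Delta}
   {\Gamma,C \vdash \Delta}{$\vee$-l, $C \equiv A \vee B$} &
\rl{\Gamma \vdash A,B,\Delta}{\Gamma \vdash C,\Delta}
   {$\vee$-r, $C \equiv A \vee B$} \\[3ex]
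\rl{\Gamma \vdash A,\Delta \quad \Gamma,B \vdash \Delta}
   {\Gamma,C \vdash \Delta}{$\imp$-l, $C \equiv A \imp B$} &
\rl{\Gamma,A \vdash B,\Delta}{\Gamma \vdash C,\Delta}
   {$\imp$-r, $C \equiv A \imp B$} \\[3ex]
\rl{\Gamma,\{t/x\}A \vdash \Delta}{\Gamma,C \vdash \Delta}
   {$\forall$-l, $C \equiv \forall x\,A$} &
\rl{\Gamma \vdash A,\Delta}{\Gamma \vdash C,\Delta}
   {$\forall$-r, $C \equiv \forall x\,A$, $x$ fresh} \\[3ex]
\rl{\Gamma,A \vdash \Delta}{\Gamma,C \vdash \Delta}
   {$\exists$-l, $C \equiv \exists x\,A$, $x$ fresh} &
\rl{\Gamma \vdash \{t/x\}A,\Delta}{\Gamma \vdash C,\Delta}
   {$\exists$-r, $C \equiv \exists x\,A$} \\[3ex]
\rl{\Gamma,A,B \vdash \Delta}{\Gamma,C \vdash \Delta}
   {contr-l, $C \equiv A \equiv B$} &
\rl{\Gamma \vdash A,B,\Delta}{\Gamma \vdash C,\Delta}
   {contr-r, $C \equiv A \equiv B$} \\[3ex]
\rl{\Gamma \vdash \Delta}{\Gamma,C \vdash \Delta}{weak-l} &
\rl{\Gamma \vdash \Delta}{\Gamma \vdash C,\Delta}{weak-r}
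\end{array}
\]
\caption{The rules of the classical calculus modulo $R$}
\label{fig:lk}
\end{figure}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Gamma \vdash \Delta$ is provable, with or without cut, then no
assignment in a two-valued model of $R$ makes all of $\Gamma$ true and all
of $\Delta$ false.
\end{lemma}
\begin{proof}
By induction on the proof. Each rule is a rule of the ordinary sequent
calculus in which some propositions are replaced by congruent ones. In a
model of $R$, this replacement changes no truth value under any
assignment. \qed
\end{proof}

\subsection{Super-consistency}

\begin{definition}[Super-consistency \cite{Dow}]
The system $R$ is \emph{super-consistent} if every full, ordered and
complete pHA $\B$ admits a $\B$-valued model of $R$.
\end{definition}

\section{Semi-valuations}

\subsection{Semi-valuation of a Sequent}

\begin{definition}[Semi-valuation]\label{def:sv}
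A \emph{semi-valuation} is a pair $(T,F)$ of disjoint sets of
propositions, each closed under $\equiv$, such that $\bot \notin T$,
$\top \notin F$, and:
\[
\begin{array}{c@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
C & \text{if } C \in T \text{, then} & \text{if } C \in F \text{, then}\\
\hline
A \wedge B & A \in T \text{ and } B \in T & A \in F \text{ or } B \in F\\
A \vee B & A \in T \text{ or } B \in T & A \in F \text{ and } B \in F\\
A \imp B & A \in F \text{ or } B \in T & A \in T \text{ and } B \in F\\
\forall x\,A & \{t/x\}A \in T \text{ for all } t
             & \{t/x\}A \in F \text{ for some } t\\
\exists x\,A & \{t/x\}A \in T \text{ for some } t
             & \{t/x\}A \in F \text{ for all } t
\end{array}
\]
\end{definition}

The next lemma is the standard one \cite{Sch,Her}. It does not use
super-consistency.

\begin{lemma}\label{lem:sv}
If $\Gamma \vdash \Delta$ has no cut-free proof, then there is a
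semi-valuation $(T,F)$ with $\Gamma \subseteq T$ and $\Delta \subseteq F$.
\end{lemma}
\begin{proof}
For sets $U$ and $V$ of propositions, write $U \cf V$ if some sequent with
its left side drawn from $U$ and its right side drawn from $V$ has a
cut-free proof. Otherwise call the pair $(U,V)$ \emph{open}. By weakening
and contraction, $(\Gamma,\Delta)$ is open, and every rule except cut holds
for $\cf$, with commas read as unions.

Start from $(\Gamma,\Delta)$ and run through an enumeration of all pairs
made of a proposition and a side, left or right. At each step, add the
proposition to that side if the pair stays open. On adding $\exists x\,A$
to the left or $\forall x\,A$ to the right, also add $\{y/x\}A$ to the same
side, for a fresh variable $y$. By $\exists$-l or $\forall$-r, the pair is
still open.\footnote{For a language of uncountable cardinality $\kappa$,
take $\kappa$ variables, which is harmless since a proof mentions only
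finitely many. Enumerate in order type $\kappa$ and take unions at limits.
Fewer than $\kappa$ variables are in use at each step.}

Let $(T,F)$ be the union of all these pairs. It is open, since sequents are
finite. A proposition missing from a side was rejected at its step, so
\begin{equation}\label{eq:max}
A \notin T \text{ implies } T, A \cf F,
\qquad
A \notin F \text{ implies } T \cf A, F.
\end{equation}
The axiom rule, $\bot$-l and $\top$-r show that $T \cap F = \emptyset$,
$\bot \notin T$ and $\top \notin F$. The two entries ``for some $t$'' of the
table hold by construction. If any other entry failed, (\ref{eq:max}) would
supply the premisses of the corresponding logical rule, whose conclusion is
$T \cf F$. For instance, if $A \imp B \in T$, $A \notin F$ and
$B \notin T$, then $T \cf A,F$ and $T,B \cf F$, and $\imp$-l gives
$T \cf F$.

Finally, if $A \in T$, $A \equiv B$ and $B \notin T$, then $T,B,B \cf F$ by
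(\ref{eq:max}), and contr-l gives $T \cf F$. So $T$ is closed under
$\equiv$, and symmetrically so is $F$. \qed
\end{proof}

\subsection{Algebra of a Semi-valuation}

Fix a semi-valuation $(T,F)$. A truth value will be a set of propositions,
to be thought of as those it declares true. It must agree with $(T,F)$ and
with $\equiv$, but it need not respect the connectives.

\begin{definition}[The algebra $\B_{T,F}$]\label{def:alg}
The elements of $\B_{T,F}$ are the sets $a$ of propositions that are closed
under $\equiv$, contain $T$ and are disjoint from $F$. Every set $X$ of
propositions determines such an element,
\[
\langle X \rangle = T \cup
  \{ C \notin F \mid C \equiv C' \text{ for some } C' \in X \}.
\]
We let $\ttop = \{C \mid C \notin F\}$, $\tbot = T$ and
\begin{align*}
a \tand b &= \langle \{ A \wedge B \mid A \in a \text{ and } B \in b \}
  \rangle,\\
a \tor b &= \langle \{ A \vee B \mid A \in a \text{ or } B \in b \}
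  \rangle,\\
a \timp b &= \langle \{ A \imp B \mid A \notin a \text{ or } B \in b \}
  \rangle,\\
\tfa S &= \langle \{ \forall x\,A \mid \{t/x\}A \in a
  \text{ for all terms $t$ and all } a \in S \} \rangle,\\
\tex S &= \langle \{ \exists x\,A \mid \{t/x\}A \in a
  \text{ for some term $t$ and some } a \in S \} \rangle.
\end{align*}
The pre-order $\leq$ relates any two elements, and $\sqsubseteq$ is
inclusion.
\end{definition}

\section{Results}

\subsection{On the Algebra of a Semi-valuation}

\begin{proposition}\label{prop:alg}
$\B_{T,F}$ is a full, ordered and complete pHA.
\end{proposition}
\begin{proof}
The pre-order is trivial, so Definition~\ref{def:pha} is satisfied and
$\leq$ contains $\sqsubseteq$. For inclusion, $\ttop$ is the greatest
element and $\tbot$ the least. Non-empty intersections of elements are
elements, so every subset has a greatest lower bound. The map
$X \mapsto \langle X \rangle$ is monotone, and in the five defining
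conditions every membership is positive except $A \notin a$ in
$a \timp b$. This gives the monotonicity requirements. \qed
\end{proof}

The key fact is that the brackets $\langle\cdot\rangle$ have no effect on
propositions with the relevant main connective.

\begin{lemma}\label{lem:key}
Let $a, b \in \B_{T,F}$ and let $S \subseteq \B_{T,F}$ be non-empty. Then
$\top \in \ttop$, $\bot \notin \tbot$, and
\[
\begin{array}{r@{\quad\text{iff}\quad}l}
(A \wedge B) \in a \tand b & A \in a \text{ and } B \in b,\\
(A \vee B) \in a \tor b & A \in a \text{ or } B \in b,\\
(A \imp B) \in a \timp b & A \notin a \text{ or } B \in b,\\
(\forall x\,A) \in \tfa S & \{t/x\}A \in a
   \text{ for all $t$ and all } a \in S,\\
(\exists x\,A) \in \tex S & \{t/x\}A \in a
   \text{ for some $t$ and some } a \in S.
\end{array}
\]
\end{lemma}
\begin{proof}
The first two claims say that $\top \notin F$ and $\bot \notin T$. Each of
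the others has the form ``$C \in \langle X \rangle$ iff $C \in X$'', where
$X$ is the set between brackets in Definition~\ref{def:alg}. Recall that
members of $T$ belong to every truth value, and members of $F$ to none.
\begin{itemize}
\item If $C \in T$, then $C \in \langle X \rangle$, and $C \in X$ by the
  column for $T$ in Definition~\ref{def:sv}. The case of $\exists$ uses
  $S \neq \emptyset$.
\item If $C \in F$, then $C \notin \langle X \rangle$, and $C \notin X$ by
  the column for $F$. The case of $\forall$ uses $S \neq \emptyset$.
\item Otherwise, $C \in \langle X \rangle$ iff $C$ is congruent to a member
  of $X$. By Lemma~\ref{lem:nc}, and because truth values are closed under
  $\equiv$, this holds iff $C \in X$. \qed
\end{itemize}
\end{proof}

\subsection{Relating Interpretations}

Let $\M$ be a $\B_{T,F}$-valued structure with domain $M$. We define a
two-valued structure $\D$. Its elements are all the pairs $(t,m)$ of a term
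$t$ and an element $m \in M$. On the arguments
$(t_1,m_1),\dots,(t_n,m_n)$:
\begin{itemize}
\item a function symbol $f$ takes the value
  $(f(t_1,\dots,t_n),\, \hat f(m_1,\dots,m_n))$;
\item a predicate symbol $P$ is true iff
  $P(t_1,\dots,t_n) \in \hat P(m_1,\dots,m_n)$.
\end{itemize}
An assignment in $\D$ is a pair $(\sigma,\phi)$, where the substitution
$\sigma$ sends each variable to a term and $\phi$ is an assignment in $\M$.

\begin{proposition}\label{prop:truth}
A proposition $A$ is true in $\D$ under $(\sigma,\phi)$ if and only if
$\sigma A \in \den{A}_\phi$.
\end{proposition}
\begin{proof}
By induction on $t$, the value of a term $t$ under $(\sigma,\phi)$ is
$(\sigma t, \den{t}_\phi)$. We now argue by induction on the size of $A$,
for all $\sigma$ and $\phi$. For atoms the claim is the definition of $\D$.
For $\top, \bot, \wedge, \vee, \imp$ it is Lemma~\ref{lem:key} together with
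the induction hypothesis.

Let $A = \forall x\,B$. After renaming, $x$ does not occur in $\sigma y$ for
any variable $y$ free in $A$. Then $\sigma A = \forall x\,B'$, where
$\{t/x\}B' = \sigma[t/x]B$ for every $t$. Apply Lemma~\ref{lem:key} to the
non-empty set $S = \{\den{B}_{\phi[m/x]} \mid m \in M\}$:
\[
\sigma A \in \den{A}_\phi
\quad\text{iff}\quad
\sigma[t/x]B \in \den{B}_{\phi[m/x]} \text{ for all $t$ and all $m$.}
\]
By the induction hypothesis, the right-hand side says that $B$ is true in
$\D$ whichever element $(t,m)$ is assigned to $x$, that is, that $A$ is true
under $(\sigma,\phi)$. The case of $\exists$ is the same, with ``some'' in
place of ``all''. \qed
\end{proof}

\section{Super-consistency and Classical Sequent Calculus}

\begin{theorem}\label{thm:main}
Let $R$ be super-consistent. Every sequent provable in the classical
sequent calculus modulo $R$ has a cut-free proof.
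\end{theorem}
\begin{proof}
Suppose that $\Gamma \vdash \Delta$ has no cut-free proof, and take $(T,F)$
from Lemma~\ref{lem:sv}. By Proposition~\ref{prop:alg} and
super-consistency, $R$ has a $\B_{T,F}$-valued model $\M$. Let $\D$ be the
associated two-valued structure.

If $A \equiv B$, then $\sigma A \equiv \sigma B$, and $\den{A}_\phi$ and
$\den{B}_\phi$ are the same set, which is closed under $\equiv$. By
Proposition~\ref{prop:truth}, $A$ and $B$ have the same truth value under
$(\sigma,\phi)$. So $\D$ is a model of $R$.

Now let $\sigma$ be the identity and let $\phi$ be arbitrary. A proposition
$A$ is then true iff $A \in \den{A}_\phi$. This set contains $T$ and is
disjoint from $F$, so all of $\Gamma$ is true and all of $\Delta$ is false.
By Lemma~\ref{lem:sound}, $\Gamma \vdash \Delta$ is not provable. \qed
\end{proof}

\section{Conclusion}

Super-consistency turns every semi-valuation into a two-valued model, and
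this is enough for classical cut elimination. Apart from the usual
soundness and saturation lemmas, the argument consists of one algebra, the
three cases of Lemma~\ref{lem:key}, and one induction on propositions. In
\cite{DH,BHH}, truth values are made of sequents and so keep track of
contexts. Fixing the semi-valuation first removes the contexts, and with
them the closure conditions that truth values would have to satisfy.

The proof uses little of its hypotheses. The congruence only has to be
stable under substitution and to satisfy Lemma~\ref{lem:nc}. Models are only
needed in trivial algebras whose order is that of a powerset, since an
element of $\B_{T,F}$ is just a choice of congruence classes outside
$T \cup F$. On the other hand, the argument is classical and gives no
reduction procedure on proofs. It establishes the admissibility of cut,
which is the statement of \cite{AH}, and it does not replace the
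normalization theorem of \cite{DW,Dow}.

The conclusion of \cite{AH} asks whether models in Heyting algebras alone
would suffice. Without a further assumption they do not. Crabb\'e's rule of
Sect.~\ref{sec:intro} has a model in every Heyting algebra, with
$\hat P = \hat Q = \tbot$, and yet cut is not admissible for it. So algebras
whose pre-order is not antisymmetric, such as $\B_{T,F}$ in general, cannot
be dropped from the criterion.

\end{document}
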